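\documentclass[a4paper,12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}

\title[Sup-norms without amplification]{Sup-norms beyond the newform without amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of Assing's global sup-norm bound for the average over an orthonormal basis of a small $\GL_2(\Z_p)$-type in a cuspidal automorphic representation. We bound the sup-norm by a single Rankin--Selberg integral and compare this integral with its own residue. The argument replaces the exponents $\frac{11}{12}$ and $\frac56$ of the dimension by the optimal exponent $\frac12$. It requires neither twist minimality nor $p>3$.
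\end{abstract}

\maketitle

\section{Introduction}

The sup-norm problem asks how large a Laplace eigenfunction can be compared to its $L^2$-norm. If $\phi$ has eigenvalue $\frac14+t^2$ on a compact hyperbolic surface $X$, then the differential equation alone gives the local bound
\begin{equation}
	\Vert\phi\Vert_\infty\ll_X(1+\abs{t})^{\frac12}\Vert\phi\Vert_2. \label{eq:classical}
\end{equation}
Iwaniec and Sarnak \cite{IS} lowered the exponent for Hecke eigenfunctions on arithmetic surfaces by amplifying the pre-trace formula. Their method was later adapted to newforms of growing level, for instance in \cite{BH,Templier,Saha,AT}.

A more recent variant lets the dimension of a $K$-type grow. It was introduced at the archimedean place by Blomer, Harcos, Maga and Mili\'cevi\'c \cite{BHMM}, who have since treated $\GL_n(\R)$ in \cite{BHMM2}. Assing \cite{Assing} formulated the $p$-adic analogue and attacked it by amplification. We will show that his theorem, with a better exponent, follows from the argument behind \eqref{eq:classical} together with classical Rankin--Selberg theory.

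\subsection{Set-up and main result}

Write $G=\GL_2$, let $Z$ be its centre and let $\A$ denote the adeles of $\Q$. Put $K_\infty=\SO(2)$, $K_l=\GL_2(\Z_l)$ and $K=\prod_vK_v$. We single out a prime $p$ and write $K^p=\prod_{v\neq p}K_v$.

Let $\pi$ be a cuspidal automorphic representation of $G(\A)$ with unitary central character, realised on its space of automorphic forms, and suppose that $\pi^{K^p}\neq\{0\}$. Thus $\pi$ is spherical at every place other than $p$. Let $t$ be the spectral parameter of $\pi_\infty$ and put $T=1+\abs{t}$. Inner products are taken with respect to the invariant probability measure on $Z(\A)G(\Q)\backslash G(\A)$. (The Tamagawa measure used in \cite{Assing} is twice this measure, which only affects constants.)

Let $V\subset\pi^{K^p}$ be a $K_p$-stable subspace of finite dimension $d\geq1$, with orthonormal basis $\phi_1,\ldots,\phi_d$. The function to be estimated is
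\[
	\Phi(g)=\Big(\sum_{\nu=1}^d\abs{\phi_\nu(g)}^2\Big)^{\frac12}.
\]

\begin{theorem}\label{th:main}
For all $p$, $\pi$ and $V$ as above and every $\epsilon>0$ we have
\[
	d^{\frac12}\leq\Vert\Phi\Vert_\infty\ll_\epsilon T^{\frac12+\epsilon}d^{\frac12+\epsilon}.
\]
The implied constant depends only on $\epsilon$.
\end{theorem}

In \cite[Theorem~1.1]{Assing} one has $p>3$, the representation $\pi$ is twist minimal, and $V$ consists of the vectors in $\pi^{K^p}$ fixed by $1+p^m\Mat_{2\times2}(\Z_p)$, for the least $m$ that makes this space non-zero. The bounds obtained there are
\[
	\Vert\Phi\Vert_\infty\ll T^{\frac12+\epsilon}d^{\frac{11}{12}+\epsilon}
	\quad\text{and}\quad
	\Vert\Phi\Vert_\infty\ll T^{\frac12+\epsilon}d^{\frac56+\epsilon},
\]
the first in general and the second unless $\pi_p$ is supercuspidal of odd conductor exponent. This space $V$ is finite dimensional by admissibility, and it is $K_p$-stable because the congruence subgroup is normal in $K_p$. Hence Theorem~\ref{th:main} contains both bounds, uniformly in $p$.

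The proof has two steps. Since $\Phi$ is right $K$-invariant, it is a function on the fixed surface $\SL_2(\Z)\backslash\Hy$, whatever the level of the $\phi_\nu$ may be. The local mean value inequality therefore gives
\[
	\Vert\Phi\Vert_\infty^2\ll T\cdot I(1+\epsilon),
\]
where $I(s)$ is the integral of $\Phi^2$ against the Eisenstein series of level one. This covers the bulk and the cusp at once. Next, $I(s)$ has residue $d$ at $s=1$, and it factors over the places of $\Q$. We compare each factor at $1+\epsilon$ with the same factor at $1$. The factor at $p$ is a Dirichlet series with non-negative coefficients, so the comparison can be made without computing it.

In this way we dispense with the classification of $\pi_p$, the evaluation of ramified Whittaker functions, the character tables, the amplifier and the matrix counting of \cite{Assing}. The substantial results that we quote are two standard estimates for Hecke eigenvalues, due to Iwaniec and to Hoffstein and Lockhart. They are stated in Section~\ref{sec:unramified}. Both already underlie the Whittaker bound in \cite[Section~3]{Assing}. The second one makes our implied constant ineffective.

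Let us comment on the exponent and on earlier work. In \cite{Assing} the saving is measured against the benchmark $\Vert\Phi\Vert_\infty\ll d^{1+\epsilon}$. This is suggested by Marshall's local bound \cite{Marshall}, whose proof shows that a unit vector in an irreducible $K$-type of dimension $d$ is $O((Td)^{1/2})$ on a fixed compact set. However, $\Phi(g)$ is the maximum of $\abs{\phi(g)}$ over the unit vectors $\phi\in V$, a familiar fact from \cite{Sarnak,BHMM}. So nothing is lost in summing over the basis, and on compact sets the exponent $\frac12$ is implicit in Marshall's argument. What Theorem~\ref{th:main} adds is that the same bound persists throughout the cusp. The tools for this are classical. Testing $L^2$-mass against Eisenstein series is standard in work on quantum ergodicity, such as \cite{LS}, and the passage between the levels $q$ and $q^2$ in Lemma~\ref{lm:level} is used in the opposite direction in \cite{Marshall,Saha}.

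\begin{rem}
It matters that the $K$-type grows at a finite place, where it has no influence on the differential equation satisfied by the $\phi_\nu$. Our argument says nothing about the archimedean problem of \cite{BHMM,BHMM2}.
\end{rem}

\section{Preliminary considerations}

We use the matrices
\[
	n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
	\bar n(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\qquad
	a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix}.
\]
A twist by $\abs{\det}^{i\tau}$ with $\tau\in\R$ changes none of $\Phi$, $d$ and $t$. We may therefore assume that the central character is trivial on $\R_{>0}$. Identify $z=x+iy\in\Hy$ with $n(x)a(y)\in G(\R)\subset G(\A)$. Then each $\phi\in V$ restricts to a Laplace eigenfunction on $\Hy$ with eigenvalue $\frac14+t^2$. By Selberg's bound (see \cite[Chapter~11]{Iwaniec}) we have $t\in\R\cup i[-\frac14,\frac14]$.

\subsection{Local considerations}

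Let $q\in\{1,p,p^2,\ldots\}$ be minimal such that the subgroup $n(q\Z_p)$ of $K_p$ acts trivially on $V$. The only purpose of the following lemma is to replace factors $q^\epsilon$, and small powers of a conductor, by $d^\epsilon$.

\begin{lemma}\label{lm:level}
We have $q\leq2d$. Moreover, there is a Hecke character $\chi$ of finite order, unramified at all primes $l\neq p$, such that the conductor of $\pi\otimes\chi$ divides $q^2$.
\end{lemma}
\begin{proof}
Under $n(\Z_p)$ the space $V$ splits into characters of $\Z_p/q\Z_p$. One of them has order $q$, by minimality. Since $a(u)n(x)a(u)^{-1}=n(ux)$ for $u\in\Z_p^\times$, every character of order $q$ occurs. There are at least $q/2$ of these, so $q\leq2d$.

The kernel of the action of $K_p$ on $V$ is normal, so it also contains $\bar n(q\Z_p)$. Pick an eigenvector $\phi\in V$ of the abelian group $a(\Z_p^\times)$. As $\A^\times=\Q^\times\times\R_{>0}\times\prod_l\Z_l^\times$, the inverse of its eigencharacter extends to a Hecke character $\chi$ which is trivial on $\R_{>0}$ and on $\Z_l^\times$ for $l\neq p$. The form $\phi\cdot(\chi\circ\det)\in\pi\otimes\chi$ is fixed by $a(\Z_p^\times)$, $n(q\Z_p)$ and $\bar n(q\Z_p)$. Its right translate by $a(q^{-1})\in G(\Q_p)$ is then fixed by
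\[
	a(\Z_p^\times),\qquad n(\Z_p),\qquad \bar n(q^2\Z_p).
\]
By the theory of newforms \cite{Casselman}, it suffices to show that these three groups generate every $k\in K_p$ whose bottom row has the form $(q^2b,1+q^2c)$ with $b,c\in\Z_p$. For $q=1$ this holds because elementary matrices generate $\SL_2(\Z_p)$. For $q>1$ the matrix
\[
	\bar n(q^2)\,n(c)\,\bar n\Big(q^2\,\frac{b-1}{1+q^2c}\Big)
\]
has the same bottom row as $k$. Hence it differs from $k$ by a left factor in $n(\Z_p)a(\Z_p^\times)$.
\end{proof}

\subsection{Descent to the modular surface}

Every $k\in K$ acts unitarily on $V$. Thus for any linear functional $\ell$ on $V$ we have
\begin{equation}
	\sum_{\nu=1}^d\abs{\ell(\pi(k)\phi_\nu)}^2=\Vert\ell\Vert^2=\sum_{\nu=1}^d\abs{\ell(\phi_\nu)}^2. \label{eq:unitary}
\end{equation}
Taking for $\ell$ the evaluation at $g$, we get $\Phi(gk)=\Phi(g)$. By strong approximation, $\Phi$ is therefore a function on
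\[
	Z(\A)G(\Q)\backslash G(\A)/K=\SL_2(\Z)\backslash\Hy.
\]
Let $\mathcal F\subset\{y\geq\sqrt3/2\}$ be the usual fundamental domain. It has volume $\pi/3$ for the measure $d\mu=y^{-2}\,dx\,dy$, and so
\begin{equation}
	\Vert\Phi\Vert_\infty=\sup_{z\in\mathcal F}\Phi(z)
	\qquad\text{and}\qquad
	\frac3\pi\int_{\mathcal F}\Phi^2\,d\mu=d. \label{eq:descent}
\end{equation}
Note in particular that $\Phi(z+1)=\Phi(z)$, although the individual $\phi_\nu$ need not have period $1$.

\section{The Rankin--Selberg bound}

In this section we estimate
\[
	I(s)=\int_0^\infty\int_0^1\Phi(x+iy)^2\,y^s\,\frac{dx\,dy}{y^2}\qquad(1<s\leq2).
\]

\subsection{Residue and factorisation}

\begin{lemma}\label{lm:residue}
The integral $I(s)$ is finite, and $(s-1)I(s)\to d$ as $s\to1^+$.
\end{lemma}
\begin{proof}
Let $E(z,s)=\sum_{\gamma\in\pm n(\Z)\backslash\SL_2(\Z)}\operatorname{Im}(\gamma z)^s$. Unfolding gives
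\[
	I(s)=\int_{\mathcal F}\Phi(z)^2E(z,s)\,d\mu(z).
\]
The Fourier expansion of $E$, see \cite[Section~3.4]{Iwaniec}, shows that $(s-1)E(z,s)$ is $O(y^2)$ for $z\in\mathcal F$ and $1<s\leq2$, and that it tends to $3/\pi$ as $s\to1^+$. Since $\Phi$ decays rapidly in the cusp, the claim follows from dominated convergence and \eqref{eq:descent}.
\end{proof}

For $p\nmid m$ let $\lambda_\pi(m)$ be the Hecke eigenvalues of $\pi$ in the analytic normalisation. We put
\[
	D(s)=\sum_{\substack{m\geq1\\p\nmid m}}\frac{\abs{\lambda_\pi(m)}^2}{m^s}
	\qquad\text{and}\qquad
	I_\infty(s)=\frac{\Gamma(\frac s2)^2\,\Gamma(\frac s2+it)\,\Gamma(\frac s2-it)}{4\pi^s\,\Gamma(s)}.
\]

\begin{lemma}\label{lm:factor}
There are numbers $b_j\geq0$, independent of $s$, such that
\[
	I(s)=I_\infty(s)\,I_p(s)\,D(s),\qquad\text{where}\quad I_p(s)=\sum_{\substack{j\in\Z\\p^{-j}\leq q}}b_j\,p^{-js}.
\]
\end{lemma}
\begin{proof}
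Let $\psi=\bigotimes_v\psi_v$ be the standard character of $\Q\backslash\A$, so that $\psi_\infty(x)=e(x)=e^{2\pi ix}$ and $\psi_l$ has kernel $\Z_l$. We recall the Whittaker expansion \cite[Section~3.5]{Bump}. The spaces $\pi_v^{K_v}$ with $v\neq p$ are one dimensional, so for $\phi\in V$ it reads
\[
	\phi(g)=\sum_{\alpha\in\Q^\times}W_\phi(a(\alpha)g),\qquad
	W_\phi(g)=W_{\phi,p}(g_p)\prod_{v\neq p}W_v(g_v).
\]
Here $\phi\mapsto W_{\phi,p}$ is a $K_p$-equivariant linear map into the Whittaker model of $\pi_p$. The other factors are the spherical Whittaker functions, which do not depend on $\phi$. They are given by
\[
	W_\infty(a(y))=\sgn(y)^\rho\abs{y}^{\frac12}K_{it}(2\pi\abs{y}),\qquad
	W_l(a(y))=\begin{cases}\abs{y}_l^{\frac12}\lambda_\pi(l^{v_l(y)})&\text{if }y\in\Z_l,\\0&\text{otherwise,}\end{cases}
\]
for some $\rho\in\{0,1\}$. Thus only $\alpha=\pm p^jm$ with $j\in\Z$, $m\geq1$ and $p\nmid m$ contribute, and
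\[
	\phi(x+iy)=\sum_{\alpha=\pm p^jm}\sgn(\alpha)^\rho\,W_{\phi,p}(a(\alpha))\,\lambda_\pi(m)\,(p^jy)^{\frac12}K_{it}(2\pi p^jmy)\,e(\alpha x).
\]

We need two properties of the factor at $p$. First, for $u\in q\Z_p$ we have
\[
	W_{\phi,p}(a(\alpha))=W_{\phi,p}(a(\alpha)n(u))=\psi_p(\alpha u)W_{\phi,p}(a(\alpha)).
\]
So this factor vanishes unless $p^{-j}\leq q$, and all frequencies $\alpha$ lie in $q^{-1}\Z$. Second, $a(\alpha)=a(p^j)a(\pm m)$ with $a(\pm m)\in K_p$. By \eqref{eq:unitary}, applied to $\ell(\phi)=W_{\phi,p}(a(p^j))$, the number
\[
	b_j=p^j\sum_{\nu=1}^d\abs{W_{\phi_\nu,p}(a(\pm p^jm))}^2
\]
depends only on $j$.

Now Parseval's identity on $[0,q]$ gives
\begin{align*}
	\int_0^1\Phi(x+iy)^2\,dx&=\frac1q\sum_{\nu=1}^d\int_0^q\abs{\phi_\nu(x+iy)}^2\,dx\\
	&=2y\sum_{p^{-j}\leq q}b_j\sum_{p\nmid m}\abs{\lambda_\pi(m)}^2K_{it}(2\pi p^jmy)^2.
\end{align*}
All terms are non-negative, so we may integrate them one at a time against $y^{s-2}\,dy$. The lemma follows from the classical formula $2\int_0^\infty K_{it}(2\pi y)^2y^{s-1}\,dy=I_\infty(s)$, see \cite[6.576.4]{GR}.
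\end{proof}

\subsection{The unramified factor}\label{sec:unramified}

Let $f$ be a cuspidal Hecke--Maa\ss\ newform of weight zero, level $N$, arbitrary nebentypus and spectral parameter $t$. Its Hecke eigenvalues $\lambda_f(m)$ are multiplicative, and they satisfy
\begin{align}
	\abs{\lambda_f(p^k)}&\leq(k+1)p^{k/4}&&(k\geq0),\label{eq:quarter}\\
	\sum_{m\leq X}\abs{\lambda_f(m)}^2&\ll_\epsilon X(NTX)^\epsilon&&(X\geq1),\label{eq:iwaniec}\\
	\lim_{s\to1^+}(s-1)\sum_{m\geq1}\frac{\abs{\lambda_f(m)}^2}{m^s}&\gg_\epsilon(NT)^{-\epsilon}.\label{eq:HL}
\end{align}
The bound \eqref{eq:quarter} is a weak form of \cite[Appendix~2]{Kim} if $p\nmid N$, and for $p\mid N$ one even has $\abs{\lambda_f(p^k)}\leq1$. The estimate \eqref{eq:iwaniec} is due to Iwaniec \cite{IwaniecSmall}; see \cite[Section~19]{DFI} for forms with nebentypus. Finally, \eqref{eq:HL} is the lower bound of Hoffstein and Lockhart \cite{HL} for the adjoint $L$-value at $1$, written in terms of the Rankin--Selberg residue.

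\begin{lemma}\label{lm:unramified}
For every $\epsilon>0$ we have
\[
	D(1+\epsilon)\ll_\epsilon(dT)^\epsilon
	\qquad\text{and}\qquad
	R:=\lim_{s\to1^+}(s-1)D(s)\gg_\epsilon(dT)^{-\epsilon}.
\]
\end{lemma}
\begin{proof}
Let $f$ be the newform of the twist $\pi\otimes\chi$ from Lemma~\ref{lm:level}. It has weight zero, spectral parameter $t$ and level $N\leq q^2\leq4d^2$. Since $\abs{\lambda_f(m)}=\abs{\lambda_\pi(m)}$ for $p\nmid m$, we have
\[
	\sum_{m\geq1}\frac{\abs{\lambda_f(m)}^2}{m^s}=D(s)\sum_{k\geq0}\frac{\abs{\lambda_f(p^k)}^2}{p^{ks}}.
\]
By \eqref{eq:quarter}, the sum over $k$ converges uniformly for $s\geq1$ and lies between $1$ and the absolute constant $\sum_{k\geq 0}(k+1)^22^{-k/2}$. The first claim now follows from \eqref{eq:iwaniec} by partial summation and the second from \eqref{eq:HL}, both used with $\epsilon/2$ in place of $\epsilon$.
\end{proof}

\subsection{Conclusion}

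\begin{lemma}\label{lm:RS}
For $0<\epsilon\leq1$ we have $I(1+\epsilon)\ll_\epsilon d\,(dT)^{3\epsilon}$.
\end{lemma}
\begin{proof}
Let $1<\sigma<s=1+\epsilon$. Comparing term by term, we see that $I_p(s)\leq q^{s-\sigma}I_p(\sigma)$. Hence Lemma~\ref{lm:factor} gives
\[
	I(s)\leq q^{s-\sigma}\cdot\frac{I_\infty(s)}{I_\infty(\sigma)}\cdot\frac{D(s)}{(\sigma-1)D(\sigma)}\cdot(\sigma-1)I(\sigma).
\]
Letting $\sigma\to1^+$ and using Lemma~\ref{lm:residue}, we obtain
\[
	I(1+\epsilon)\leq q^\epsilon\cdot\frac{I_\infty(1+\epsilon)}{I_\infty(1)}\cdot\frac{D(1+\epsilon)}{R}\cdot d.
\]
The first factor is $O(d^\epsilon)$ by Lemma~\ref{lm:level}. The second is $O(T^\epsilon)$, by Stirling's formula for real $t$ and by compactness for $t\in i[-\frac14,\frac14]$. The third is $O_\epsilon((dT)^{2\epsilon})$ by Lemma~\ref{lm:unramified}.
\end{proof}

\section{A bound via the mean value property}

It remains to pass from $I(s)$ to the values of $\Phi$. Let $B(z)$ be the closed hyperbolic disc of radius $1$ about $z$. The next lemma is the well known local form of \eqref{eq:classical}. We include the usual proof.

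\begin{lemma}\label{lm:mean}
For $\phi\in V$ and $z\in\Hy$ we have, with an absolute implied constant,
\[
	\abs{\phi(z)}^2\ll T\int_{B(z)}\abs{\phi}^2\,d\mu.
\]
\end{lemma}
\begin{proof}
Fix a smooth even function $\eta\geq0$ with support in $[-1,1]$ and integral $1$, and set
\[
	h(\tau)=\int_\R\eta(r)\cos(tr)e^{i\tau r}\,dr.
\]
Let $\kappa(z,w)$ be the point-pair invariant with Selberg transform $h$, see \cite[Section~1.8]{Iwaniec}. Because $\eta$ is supported in $[-1,1]$, the function $\kappa(z,\cdot)$ is supported in $B(z)$. The mean value property and the Plancherel formula state that
\begin{align*}
	h(t)\phi(z)&=\int_{B(z)}\kappa(z,w)\phi(w)\,d\mu(w),\\
	\int_\Hy\abs{\kappa(z,w)}^2\,d\mu(w)&=\frac1{4\pi}\int_\R\abs{h(\tau)}^2\,\tau\tanh(\pi\tau)\,d\tau.
\end{align*}
Integration by parts gives $h(\tau)\ll(1+\abs{\tau-t})^{-2}+(1+\abs{\tau+t})^{-2}$ for real $\tau$, so the last integral is $O(T)$. On the other hand,
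\[
	h(t)=\int_\R\eta(r)\cos^2(tr)\,dr\gg1.
\]
Indeed, this is at least $1$ for imaginary $t$, and for real $t$ it is a positive continuous function which tends to $\frac12$ as $\abs{t}\to\infty$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The lower bound is immediate from \eqref{eq:descent}. For the upper bound let $z=x+iy\in\mathcal F$ and $0<\epsilon\leq1$. The set $B(z)$ is the Euclidean disc with centre $x+iy\cosh1$ and radius $y\sinh1$, so
\[
	B(z)\subset\{u+iv\colon\abs{u-x}\leq2y,\ v\geq y/3\}.
\]
As $y\geq\sqrt3/2$, this region is covered by $O(y)$ vertical strips of width $1$, and on it we have $y\ll v\ll v^{1+\epsilon}$. We sum Lemma~\ref{lm:mean} over $\phi_1,\ldots,\phi_d$ and use that $\Phi$ has period $1$. This yields
\[
	\Phi(z)^2\ll T\int_{B(z)}\Phi^2\,d\mu
	\ll Ty\int_{y/3}^\infty\int_0^1\Phi(u+iv)^2\,\frac{du\,dv}{v^2}
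	\ll T\cdot I(1+\epsilon).
\]
By \eqref{eq:descent} and Lemma~\ref{lm:RS} we conclude that $\Vert\Phi\Vert_\infty^2\ll_\epsilon(dT)^{1+3\epsilon}$. Since $\epsilon$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Assing}
E.~Assing, \emph{The sup-norm problem beyond the newform}, arXiv:2111.01893.

\bibitem{AT}
E.~Assing and R.~Toma, \emph{The orbit method in number theory through the sup-norm problem for $\GL(2)$}, arXiv:2503.06224.

\bibitem{BHMM}
V.~Blomer, G.~Harcos, P.~Maga and D.~Mili\'cevi\'c, \emph{Beyond the spherical sup-norm problem}, J. Math. Pures Appl. \textbf{168} (2022), 1--64.

\bibitem{BHMM2}
V.~Blomer, G.~Harcos, P.~Maga and D.~Mili\'cevi\'c, \emph{The non-spherical sup-norm problem for $\GL(n)$ and generalized spherical functions}, arXiv:2609.19121.

\bibitem{BH}
V.~Blomer and R.~Holowinsky, \emph{Bounding sup-norms of cusp forms of large level}, Invent. Math. \textbf{179} (2010), 645--681.

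\bibitem{Bump}
D.~Bump, \emph{Automorphic forms and representations}, Cambridge University Press, 1997.

\bibitem{Casselman}
W.~Casselman, \emph{On some results of Atkin and Lehner}, Math. Ann. \textbf{201} (1973), 301--314.

\bibitem{DFI}
W.~Duke, J.~B.~Friedlander and H.~Iwaniec, \emph{The subconvexity problem for Artin $L$-functions}, Invent. Math. \textbf{149} (2002), 489--577.

\bibitem{GR}
I.~S.~Gradshteyn and I.~M.~Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

\bibitem{HL}
J.~Hoffstein and P.~Lockhart, \emph{Coefficients of Maass forms and the Siegel zero}, with an appendix by D.~Goldfeld, J.~Hoffstein and D.~Lieman, Ann. of Math. (2) \textbf{140} (1994), 161--181.

\bibitem{IwaniecSmall}
H.~Iwaniec, \emph{Small eigenvalues of Laplacian for $\Gamma_0(N)$}, Acta Arith. \textbf{56} (1990), 65--82.

\bibitem{Iwaniec}
H.~Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Graduate Studies in Mathematics 53, American Mathematical Society, 2002.

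\bibitem{IS}
H.~Iwaniec and P.~Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. (2) \textbf{141} (1995), 301--320.

\bibitem{Kim}
H.~H.~Kim, \emph{Functoriality for the exterior square of $\GL_4$ and the symmetric fourth of $\GL_2$}, with Appendix~1 by D.~Ramakrishnan and Appendix~2 by H.~H.~Kim and P.~Sarnak, J. Amer. Math. Soc. \textbf{16} (2003), 139--183.

\bibitem{LS}
W.~Luo and P.~Sarnak, \emph{Quantum ergodicity of eigenfunctions on $\mathrm{PSL}_2(\Z)\backslash\Hy^2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{81} (1995), 207--237.

\bibitem{Marshall}
S.~Marshall, \emph{Local bounds for $L^p$ norms of Maass forms in the level aspect}, Algebra Number Theory \textbf{10} (2016), 803--812.

\bibitem{Saha}
A.~Saha, \emph{Hybrid sup-norm bounds for Maass newforms of powerful level}, Algebra Number Theory \textbf{11} (2017), 1009--1045.

\bibitem{Sarnak}
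P.~Sarnak, \emph{Letter to C.~Morawetz}, 2004.

\bibitem{Templier}
N.~Templier, \emph{Hybrid sup-norm bounds for Hecke--Maass cusp forms}, J. Eur. Math. Soc. \textbf{17} (2015), 2069--2082.

\end{thebibliography}

\end{document}
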